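# Block-transitive designs with a prescribed poset of partitions: an existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the natural divisibility conditions suffice for the existence of block-transitive 2-designs and 3-designs preserving a poset block structure, provided its factors are large and the block density is bounded away from 0 and 1. We deduce that, for every finite poset, there are infinitely many block-transitive 3-designs whose full automorphism group is a generalised wreath product over that poset. Strength 3 is best possible. We also determine exactly which posets occur for flag-transitive 2-designs.

## 1. Introduction

A *$t$-design* is a nonempty set of $k$-subsets (*blocks*) of a $v$-set, with $t\le k\le v-2$, such that all $t$-subsets lie in equally many blocks. Cameron and Praeger [8] showed that a point-imprimitive group can be block-transitive only if $t\le3$, and flag-transitive only if $t\le2$. We study which systems of invariant partitions occur within these limits.

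Let $I=\{1,\dots,s\}$, with $s\ge2$, carry a partial order $\preccurlyeq$. Put $i^+=\{j:j\succ i\}$, and call $J\subseteq I$ *ancestral* if $i^+\subseteq J$ for all $i\in J$. Let
$$P=\Delta_1\times\dots\times\Delta_s,\qquad e_i=|\Delta_i|\ge2,\qquad e_S=\prod_{i\in S}e_i,\qquad v=e_I.$$
Write $a_S$ for the projection of $a\in P$ to the coordinates in $S$, and $a\sim_S b$ if $a_S=b_S$.

The relations $\sim_J$ with $J$ ancestral form the *poset block structure*. By [6, Theorems A and B], the group of all permutations preserving each of them is the *generalised wreath product* $W$. It consists of the maps
$$a\longmapsto\big(a_i^{\,f_i(a_{i^+})}\big)_{i\in I},$$
where each $f_i$ is an arbitrary function with values in $\operatorname{Sym}(\Delta_i)$. It contains $G=\prod_i\operatorname{Sym}(\Delta_i)$. For an antichain, $W=G$ and the structure is an *$s$-dimensional grid*.

### Previous results

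Amarra, Devillers and Praeger constructed block-transitive 2-designs for all chains [3], and then flag-transitive ones [4]. With Alavi and Daneshkhah they found infinitely many block-transitive 2-designs on 3-dimensional grids and one on a 4-dimensional grid [1]. In [5] they gave a criterion for a $W$-orbit to be a 2-design, with infinite families for the three-element posets and the N-poset. They asked whether every poset occurs [5, Question 1].

Much less was known for $t=3$. There are infinite families with one invariant partition [11]. For 2-dimensional grids only finitely many examples were known [2, 8]. No example was known for a chain or grid with $s\ge3$ [1, 3].

### New results

For a family $\Omega$ of $j$-subsets of $P$, let $N_\Omega(B)$ be the number of its members contained in $B$. The average of $N_\Omega$ over all $k$-sets is
$$\overline N_\Omega=|\Omega|\binom kj\Big/\binom vj .$$

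**Theorem A.** *For every $s\ge2$ and $0<\varepsilon\le\frac12$ there is $e_*$ with the following property. Let $I$ be any poset of size $s$, let $t\in\{2,3\}$, and suppose that all $e_i\ge e_*$ and $\varepsilon v\le k\le(1-\varepsilon)v$. Then the following are equivalent.*

1. *Some subgroup of $W$ acts block-transitively on a $t$-design on $P$ with block size $k$.*
2. *$W$ itself does so.*
3. *$\overline N_\Omega$ is an integer for every $W$-orbit $\Omega$ on $j$-sets, $2\le j\le t$.*

*If these conditions hold and the $2^s$ numbers $e_S$ are distinct, the design can be chosen with full automorphism group $W$. For $t=2$, condition 3 says that $v-1$ divides $\binom k2\gcd(e_1-1,\dots,e_s-1)$, and so does not depend on the partial order.*

There is no restriction on the relative sizes of the $e_i$.

**Theorem B.** *For every finite poset $I$ with $|I|\ge2$, there are infinitely many block-transitive 3-designs whose full automorphism group is a generalised wreath product $W$ over $I$. Hence every finite distributive lattice with at least three elements is the lattice of all invariant partitions of the automorphism group of a block-transitive 3-design.*

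Call a poset a *fork* if it consists of two incomparable elements, both lying below a possibly empty chain.

**Theorem C.** *Let $I$ be a finite poset with $|I|\ge2$. There exist $e_i\ge2$ and a 2-design on $P$ admitting a flag-transitive subgroup of $W$ if and only if $I$ is a chain or a fork. In those cases there are infinitely many such designs.*

Theorem B answers the existence question of [5] at the largest possible strength. It also answers [3, Question 2] and all parts of [1, Question 1.5], and gives the infinite family of grid 3-designs sought in [2]. Theorem C answers [1, Question 1.6] negatively: no flag-transitive group of a 2-design preserves a grid of dimension at least 3. Corollary 8.1 answers [3, Question 3].

**Method.** We need a $k$-set whose small configurations occur exactly as often as they do on average. We start from a very evenly distributed set with two highly symmetric boxes. In the small box we correct the counts modulo a fixed integer. In the large box we remove the remaining error using Waring's theorem.

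Analogous exact-count problems for graphs were solved probabilistically in [9, 13]; we do not use those results. Our use of sums and products follows the standard algebra of homomorphism counts [10].

## 2. Reduction to a counting theorem

Call two points *adjacent* if they agree in at least one coordinate. A *shape* is a $G$-orbit of sets of size 2 or 3 that are connected under adjacency. Let $\mathcal O$ be the set of shapes.

**Theorem 2.1.** *For every $s\ge2$ and $0<\varepsilon\le\frac12$ there is $e_*$ such that the following holds whenever all $e_i\ge e_*$ and $\varepsilon v\le k\le(1-\varepsilon)v$. For any integers $n_O$ with $|n_O-\overline N_O|\le1$ for all $O\in\mathcal O$, some $k$-set $B$ satisfies $N_O(B)=n_O$ for all $O\in\mathcal O$.*

We prove this in Sections 3–6. First we deduce the equivalence in Theorem A.

Clearly 2 implies 1. If 1 holds, then $N_\Omega$ is constant on blocks. A $t$-design is a $j$-design for $j\le t$, so double counting shows that this constant is $\overline N_\Omega$. This gives 3.

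Assume 3. Call two points *linked* if they agree in some maximal coordinate of the poset. This relation is $W$-invariant and implies adjacency. Consider the $W$-orbits $\Omega$ on $j$-sets, $2\le j\le t$, whose members are connected under linking. Each is a disjoint union of shapes, and $\overline N_\Omega$ is an integer. So we can round all the $\overline N_O$ up or down to integers $n_O$ such that
$$\sum_{O\subseteq\Omega}n_O=\overline N_\Omega$$
for each of these orbits. Take $B$ from Theorem 2.1.

We show that $N_\Omega(B)=\overline N_\Omega$ for every $W$-orbit on $j$-sets with $j\le t$. We use induction on $j$, and then on the number of components under linking. The cases $j=1$ and of one component hold already.

Otherwise, since $j\le3$, a member of $\Omega$ has an isolated point. Deleting it gives a member of an orbit $\Omega'$ on $(j-1)$-sets. For every $k$-set $X$, counting extensions by one point gives
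$$(k-j+1)N_{\Omega'}(X)=\sum_{\Omega''}m_{\Omega''}N_{\Omega''}(X).\tag{1}$$
Here $\Omega''$ runs over the orbits on $j$-sets, and $m_{\Omega''}$ is the number of members of $\Omega'$ inside a member of $\Omega''$. In particular $m_\Omega>0$.

Let $T\in\Omega'$, and let $c,c'$ be points linked to no point of $T$. Let $f_i$ take the value $(c_i\ c_i')$ at $c_{i^+}$ and the identity elsewhere. The resulting element of $W$ maps $c$ to $c'$. It fixes $T$ pointwise, because $i^+$ contains a maximal element whenever $i$ is not maximal. So all such extensions of $T$ lie in $\Omega$.

Every other orbit occurring on the right of (1) therefore has fewer components than $\Omega$. Comparing (1) for $X=B$ with its average over all $X$ completes the induction.

A $t$-set in $\Omega$ lies in $|B^W|\,N_\Omega(B)/|\Omega|$ members of the orbit $B^W$. This number is independent of $\Omega$, so $B^W$ is a $t$-design and 2 holds.

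Finally let $t=2$. By [6, Theorem C], the $W$-orbit of a pair is determined by the largest ancestral set on which its points agree. By Möbius inversion, condition 3 says that
$$\binom k2\frac{e_{I\setminus J}-1}{v-1}\in\mathbb Z\quad\text{for all ancestral }J.$$
Each $e_i$ is a quotient of two of these numbers $e_{I\setminus J}$. Hence $\gcd_J(e_{I\setminus J}-1)=\gcd_i(e_i-1)$, which gives the stated form of the condition.

## 3. Quadratic and cubic forms

From now through Section 7, assume that all $e_i\ge3$. Write $[n]=\{1,\dots,n\}$.

The shape of an adjacent pair is determined by the set of coordinates where its points agree. So these shapes are indexed by the set $\mathcal S$ of nonempty proper subsets of $I$.

For a triple $(a,b,c)$, let $S$ be the set of coordinates where $a$ agrees with $b$ or $c$. Define $T$ and $U$ likewise for $b$ and $c$. No coordinate lies in exactly one of $S,T,U$, and the pairwise agreement sets are $S\cap T$, $S\cap U$ and $T\cap U$. Thus the shapes of size 3 are indexed by the set $\mathcal F$ of multisets $F=\{S,T,U\}$ such that:

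- $S,T,U$ are nonempty (the triple is connected);
- at most one of them is $I$ (its points are distinct);
- no coordinate lies in exactly one of them.

We identify $\mathcal O$ with $\mathcal S\sqcup\mathcal F$.

An *array* is a real function $x$ on a finite box $X_1\times\dots\times X_s$. Its *marginals* are $x_S(\alpha)=\sum_{a_S=\alpha}x(a)$ for $S\subseteq I$, and its total is $\sigma(x)=x_\varnothing$. For $S\subseteq I$ and $F=\{S,T,U\}\in\mathcal F$, define
$$Q_S(x)=\sum_\alpha x_S(\alpha)^2,\qquad C_F(x)=\sum_{\alpha\in\prod_{i\in S\cup T\cup U}X_i}x_S(\alpha_S)\,x_T(\alpha_T)\,x_U(\alpha_U).$$
Equivalently,
$$Q_S(x)=\sum_{a\sim_Sb}x(a)x(b),\qquad C_F(x)=\sum_{a\sim_{S\cap T}b,\ a\sim_{S\cap U}c,\ b\sim_{T\cap U}c}x(a)x(b)x(c).\tag{2}$$
Let $h(x)=(h_O(x))_{O\in\mathcal O}$ be the vector with entries $Q_S(x)$ for $S\in\mathcal S$ and $C_F(x)$ for $F\in\mathcal F$.

In (2), every term of $h_O$ is supported on a connected set. The pairs occurring in $Q_S$ have shapes $S'\supseteq S$. The 3-sets occurring in $C_F$ have shape $F$, or a shape with larger $|S|+|T|+|U|$. Hence the polynomials $C_F$ are linearly independent on the box $[3]^s$. Also, with $N(B)=(N_O(B))_{O\in\mathcal O}$,
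$$h(1_B)=|B|\,(1,\dots,1)+\Lambda N(B),\tag{3}$$
where $\Lambda$ is a nonsingular triangular integer matrix depending only on $s$.

The *direct sum* $x\oplus y$ lives on $\prod(X_i\sqcup X_i')$. It equals $x$ and $y$ on their two boxes and zero elsewhere. The *tensor product* $x\otimes y$ lives on $\prod(X_i\times X_i')$ and has entries $x(a)y(a')$. By (2) and connectedness,
$$h_O(x\oplus y)=h_O(x)+h_O(y),\qquad h_O(x\otimes y)=h_O(x)h_O(y).$$

Let $\mathbf 1_\ell$ be the all-ones array with side lengths $\ell=(\ell_1,\dots,\ell_s)$. Writing $\ell^d=\prod\ell_i^{d_i}$, we have $h_O(\mathbf 1_\ell)=\ell^{d^O}$, where:

- $d^S_i$ is $1$ for $i\in S$ and $2$ otherwise;
- $d^F_i$ is $1$, $2$ or $3$ according as $i$ lies in three, two or none of $S,T,U$.

Write $d'<d$ if $d'\le d$ coordinatewise and $d'\ne d$.

**Lemma 3.1.** *Let $Y=\prod Y_i$ be a nonempty sub-box of $P$. Let $x$ be an array on $P$ invariant under $\prod\operatorname{Sym}(Y_i)$, and let $\gamma_S$ be the constant value of $x_S$ on $\prod_{i\in S}Y_i$. If $z$ is supported on $Y$ and $\sigma(z)=0$, then*
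$$Q_S(x+z)=Q_S(x)+Q_S(z),$$
$$C_F(x+z)=C_F(x)+C_F(z)+\gamma_SQ_{T\cap U}(z)+\gamma_TQ_{S\cap U}(z)+\gamma_UQ_{S\cap T}(z).$$

*Proof.* The terms linear in $z$ are linear forms invariant under a group transitive on $Y$. So they are multiples of $\sigma(z)=0$.

Consider the term $\sum_\alpha x_Sz_Tz_U$. Since $S\subseteq T\cup U$, we have $x_S=\gamma_S$ wherever $z_Tz_U\ne0$. Also $\sum_\alpha z_Tz_U=Q_{T\cap U}(z)$. The other two terms quadratic in $z$ are treated in the same way. ∎

The three intersections in this lemma lie in $\mathcal S\cup\{\varnothing\}$, and $Q_\varnothing(z)=0$.

## 4. Bounded arrays with prescribed values of the forms

Put $D=2\cdot6^s$.

**Lemma 4.1.** *There are integer arrays $g_O$ for $O\in\mathcal O$, all of total zero, with the following properties for every $J\in\mathcal S$.*

*(a) For $S\in\mathcal S$, all $C_F(g_S)$ vanish, and $Q_J(g_S)$ is $D$ if $J\supseteq S$ and $0$ otherwise.*

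*(b) For $F\in\mathcal F$, we have $C_F(g_F)>0$ and $C_{F'}(g_F)=0$ for $F'\ne F$. Moreover $Q_J(g_F)$ is divisible by $D$, and vanishes unless $d^J<d^F$.*

*Proof.* Let $\omega=(2,-1,-1)$ and $\delta=(1,0,0)$. For nonempty $S\subseteq I$, define an array on $[3]^s$ by
$$\phi^S(a)=\prod_{i\in S}\omega(a_i)\prod_{i\notin S}\delta(a_i).$$
Its marginal on $J$ vanishes unless $J\supseteq S$, and in that case $Q_J(\phi^S)=6^{|S|}$. For (a), take the direct sum of $6^{s-|S|}$ copies of $\phi^S\oplus(-\phi^S)$.

For (b), let $F=\{S,T,U\}$ and $g'=\phi^S+\phi^T+\phi^U$. Expand $C_F(g')$ trilinearly. Each of the 27 terms is a product of sums $\sum_n\omega(n)^\alpha\delta(n)^\beta$ with $1\le\alpha+\beta\le3$. Such a sum is zero for $(\alpha,\beta)=(1,0)$ and positive otherwise. The term using $\phi^S,\phi^T,\phi^U$ in this order has no zero factor, because no coordinate lies in exactly one of the sets. Thus $C_F(g')>0$.

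If $Q_J(g')\ne0$, then $J$ contains one of the three sets, say $S$. Then $d^J\le d^S\le d^F$. One of $T,U$ is proper, and at any coordinate outside it we have $d^S_i<d^F_i$. So $d^J<d^F$.

The vectors $(C_{F'}(x))_{F'\in\mathcal F}$ of integer arrays form a subgroup of $\mathbb Z^{\mathcal F}$, by direct sums and negation. By linear independence this subgroup has full rank. So some integer array $g''$ has $C_F(g'')>0$ and all other $C_{F'}(g'')=0$. Let $g_F$ be the direct sum of $D$ copies of $g'\otimes g''$. ∎

**Proposition 4.2.** *There are positive integers $q,M$, depending only on $s$, with the following property. Let $K\ge1$, let $w_1,\dots,w_s$ be sufficiently large in terms of $s$ and $K$, and put $w=\prod w_i$. Suppose that $\tau\in(M\mathbb Z)^{\mathcal O}$ satisfies*
$$w/K\le\tau_S\le Kw\quad(S\in\mathcal S),\qquad|\tau_F|\le Kw\quad(F\in\mathcal F).$$
*Then some integer array $z$ on $\prod[w_i]$ has $|z|\le q$, $\sigma(z)=0$ and $h(z)=\tau$.*

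*Proof.* Let $q$ bound the absolute values of the entries of the $g_O$. Let $M$ be a common multiple of $D$ and all the $C_F(g_F)$. Asymptotic notation refers to $\mu=\min w_i\to\infty$, with $s$ and $K$ fixed.

*Claim.* Let $d\in\{1,2,3\}^s$ with $d\ne(1,\dots,1)$. Every integer $n\in[0,Kw]$ is a sum of at most $9s$ terms $\ell^d$, where each $\ell$ is a vector of positive integers with
$$\ell_i=o(w_i)\ \text{ for all }i,\qquad \ell^{d'}=o(w)\ \text{ for all }d'<d.$$

To prove this, choose $j$ with $d_j\ge2$, put $\rho=\mu^{1/s}$, and set
$$L_i=\big\lceil(w_i/\rho)^{1/d_i}\big\rceil\quad(i\ne j),\qquad L_j=\big\lceil(2K\rho^{s-1}w_j)^{1/d_j}\big\rceil.$$
All the $L_i$ tend to infinity, and $2Kw\le L^d=O(w)$. Also $L_i=o(w_i)$ for all $i$; for $i=j$ this follows from $L_j=O(w_j^{1-1/(2s)})$. So every $\ell\le L$ satisfies the two estimates. Now expand $n$ in mixed radix:
$$n=\sum_{r=1}^sn_r\prod_{i<r}L_i^{d_i},\qquad0\le n_r<L_r^{d_r}.$$
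Every nonnegative integer is a sum of four squares (Lagrange) and of nine nonnegative cubes (Wieferich–Kempner); see [12]. So $n_r$ is a sum of at most nine powers $y^{d_r}$ with $1\le y<L_r$. Each gives a vector $\ell=(L_1,\dots,L_{r-1},y,1,\dots,1)$. This proves the claim.

We build $z$ as a direct sum. For each $F\in\mathcal F$, apply the claim with $d=d^F$ and $n=|\tau_F|/C_F(g_F)$. Include the corresponding summands $\operatorname{sign}(\tau_F)\,g_F\otimes\mathbf 1_\ell$. All the cubic forms now have their required values. By Lemma 4.1(b), each $Q_J$ with $J\in\mathcal S$ is a multiple of $D$ of size $o(w)$.

Next treat the sets $S\in\mathcal S$ in order of increasing size. When $S$ is reached, $Q_S$ is a multiple of $D$ of size $o(w)$. So $n=(\tau_S-Q_S)/D$ is an integer in $[0,Kw]$. Apply the claim with $d=d^S$, and include the summands $g_S\otimes\mathbf 1_\ell$. This makes $Q_S=\tau_S$. It changes each $Q_J$ with $J\supsetneq S$ by a multiple of $D$ of size $o(w)$, and changes no other form.

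The number of summands is bounded in terms of $s$, so the $i$th side of the resulting array has length $o(w_i)$. Pad it with zeros. ∎

## 5. An evenly distributed array

Fix the data of Theorem 2.1 and put $p=k/v$. In Sections 5 and 6, implied constants depend only on $s$ and $\varepsilon$, and $o(\cdot)$ refers to $\min e_i\to\infty$. With $q$ and $M$ from Proposition 4.2, set
$$M'=2M(2q)^{3s},\qquad m=3M'|\mathcal O|+2,\qquad\eta=\frac{\varepsilon}{2^{s+2}},\qquad w_i=\Big\lfloor\frac{\eta e_i}{2q}\Big\rfloor.$$
Choose disjoint sets $A_i,Y_i\subset\Delta_i$ with $|A_i|=m+4$ and $|Y_i|=2qw_i$. Put $A=\prod A_i$ and $Y=\prod Y_i$.

We use the rounding lemma of Beck and Fiala [7].

**Lemma 5.1.** *Suppose that every column of a real matrix $H$ has $\ell_1$-norm at most $\kappa$. For every $\xi\in[0,1]^n$ there is $\xi'\in\{0,1\}^n$ with $\|H(\xi'-\xi)\|_\infty\le\kappa$.*

*Proof.* Call a row active if the absolute values of its entries at the currently fractional coordinates sum to more than $\kappa$. While fractional coordinates remain, they outnumber the active rows. So we can move them within $[0,1]$, preserving the value of every active row, until another becomes integral. Repeat. Once a row is inactive, its value changes by at most $\kappa$ in total. ∎

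**Lemma 5.2.** *There is an array $x_0$ on $P$ such that:*

1. *$x_0$ is invariant under $\prod\operatorname{Sym}(A_i)\times\prod\operatorname{Sym}(Y_i)$;*
2. *$x_0$ equals $\frac12$ on $Y$, equals $0$ on $A$, and takes values in $\{0,1\}$ elsewhere;*
3. *every value of every marginal of $x_0-p$ is $O(1)$;*
4. *$\sigma(x_0)=k-m$.*

*Proof.* Partition $P$ into the regions
$$R_U=\prod_{i\in U}Y_i\times\prod_{i\notin U}(\Delta_i\setminus Y_i),\qquad U\subseteq I.$$
Let $\psi_i$ equal $1$ on $Y_i$ and $-|Y_i|/(e_i-|Y_i|)$ on the rest of $\Delta_i$. Then $\psi_i$ has sum zero, and $|\psi_i|\le2\eta$ outside $Y_i$.

Start with the constant array $x=p$, and treat the sets $U$ in order of decreasing size. At step $U$ we add an array
$$a\longmapsto E^U(a_{I\setminus U})\prod_{i\in U}\psi_i(a_i),\tag{4}$$
where $|E^U|\le1$ and $E^U$ is supported on $\prod_{i\notin U}(\Delta_i\setminus Y_i)$.

The array (4) vanishes on $R_{U'}$ unless $U'\subseteq U$, so it does not disturb regions already treated. For $U'\subsetneq U$, its absolute value on $R_{U'}$ is at most $2\eta$. Hence all entries in untreated regions stay in $[\varepsilon/2,1-\varepsilon/2]$.

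For $U=I$, take $E^I=\frac12-p$. At a later step, $x$ has the invariance in 1 by induction. So its restriction to $R_U$ is a function $\xi$ of $a_{I\setminus U}$, constant on the orbits of $\prod_{i\notin U}\operatorname{Sym}(A_i)$. Apply Lemma 5.1 with one column for each such orbit and one row for each value of each marginal of $\xi$. The columns have norm at most $2^s(m+4)^s$. We obtain a $0/1$ function $\xi'$, constant on the same orbits, such that $E^U=\xi'-\xi$ has all marginals $O(1)$. Adding (4) preserves the invariance and makes $x$ equal to $\xi'$ on $R_U$.

The marginal of (4) on $S$ vanishes unless $S\supseteq U$. In that case it is bounded in absolute value by the marginal of $E^U$ on $S\setminus U$. So 3 holds at the end of this process.

Now set $x=0$ on $A$, which changes $O(1)$ entries. Since $|Y|$ is even, $\sigma(x)$ is an integer, equal to $k+O(1)$. We have $|R_\varnothing|\ge v/2$, and the last rounding step changed the total on $R_\varnothing$ by $O(1)$. So $R_\varnothing$ contains at least $\varepsilon v/4-O(1)$ zeros, and at least that many ones. Only $o(v)$ points have a coordinate in some $A_i$. Changing $O(1)$ entries at other points of $R_\varnothing$ gives 4 and preserves 1–3. ∎

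## 6. Proof of Theorem 2.1

### Step 1: turning arrays into sets

Identify $Y_i$ with $[w_i]\times\mathbb Z_{2q}$. Points of $Y$ are then pairs $(\alpha,u)$ with $\alpha\in\prod[w_i]$ and $u\in\mathbb Z_{2q}^s$. Those with a given $\alpha$ form a *cell*.

Let $z$ be an integer array on $\prod[w_i]$ with $|z|\le q$ and $\sigma(z)=0$. Define
$$B'(z)=\{a\notin Y:x_0(a)=1\}\ \cup\ \Big\{(\alpha,u)\in Y:\sum_iu_i\in\{1,\dots,q+z(\alpha)\}\pmod{2q}\Big\}.$$
This set has size $k-m$, is disjoint from $A$, and is invariant under $\prod\operatorname{Sym}(A_i)$.

Let $Z\subseteq A$ be an $m$-set and put $x_1=x_0+1_Z$. Put $\tilde z(\alpha,u)=z(\alpha)/(2q)$ on $Y$, and $\tilde z=0$ elsewhere. We claim that
$$h(1_{B'(z)\cup Z})=h(x_1+\tilde z).\tag{5}$$

The difference $\chi$ of these two arrays is supported on $Y$, and sums to zero along every axis-parallel line in every cell. So their marginals on proper subsets of $I$ agree. This proves (5) for all forms except $C_F$ with $F=\{I,T,U\}$. For those, the difference is
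$$\sum_a\chi(a)\,(x_1+\tilde z)_T(a_T)\,(x_1+\tilde z)_U(a_U).$$
The array $x_1+\tilde z$ is invariant under permutations within each set $\{\alpha_i\}\times\mathbb Z_{2q}$. So the last two factors are constant on each cell, and the sum vanishes.

### Step 2: congruences

We choose $Z$ so that
$$N_O(B'(0)\cup Z)\equiv n_O\pmod{M'}\qquad(O\in\mathcal O).\tag{6}$$

Consider the number of ways to complete a point or pair in $A$ to a given shape using points of $B'(0)$. By invariance, it depends only on the $G$-orbit of that point or pair. Also $Z$ has $m$ points and $\binom m2-\sum_SN_S(Z)$ non-adjacent pairs. Hence
$$N_S(B'(0)\cup Z)=N_S(Z)+c_S,$$
$$N_F(B'(0)\cup Z)=N_F(Z)+\sum_{S\in\mathcal S}c_{F,S}N_S(Z)+c_F,$$
with integer coefficients independent of $Z$. Thus (6) amounts to prescribing the residues of the numbers $N_O(Z)$.

Let $Z$ have $\nu_O\in[M']$ connected components of each shape $O$, together with enough isolated points to make $|Z|=m$. Such a set fits in $A$ and has at least two isolated points. We have $N_F(Z)=\nu_F$, while $N_S(Z)$ is $\nu_S$ plus a contribution from the three-point components. Choosing first the $\nu_F$ and then the $\nu_S$ achieves (6). Fix this $Z$.

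### Step 3: the exact equations

Let $h^*=k(1,\dots,1)+\Lambda n$, where $n=(n_O)$. By (3) and (5), it suffices to find $z$ with $h(x_1+\tilde z)=h^*$.

The array $x_1$ satisfies the hypothesis of Lemma 3.1, with all $\gamma_S\in\frac12\mathbb Z$. Put $\theta_\varnothing=0$ and
$$\theta_S=h_S^*-Q_S(x_1),\qquad\theta_F=h_F^*-C_F(x_1)-\sum\nolimits'\gamma_S\theta_{T\cap U}.$$
Here $\sum'$ runs over the three choices of a distinguished member $S$ of $F=\{S,T,U\}$. By Lemma 3.1, it suffices to solve $h(\tilde z)=\theta$.

Since $\tilde z$ is $z\otimes\mathbf 1_{(2q,\dots,2q)}/(2q)$ padded with zeros, we have $h_O(\tilde z)=(2q)^{\kappa_O}h_O(z)$ for integers $0\le\kappa_O\le3s$. So we must solve
$$h(z)=\tau,\qquad\tau_O=\theta_O/(2q)^{\kappa_O}.$$
By (3), (5) and (6), all entries of $h^*-h(x_1)$ are divisible by $M'$. Thus every $\theta_O$ is divisible by $M'/2$, and every $\tau_O$ is divisible by $M$.

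### Step 4: sizes

Let $X$ be a uniformly random $k$-set. Put $\zeta=1_X-p$ and $\beta=x_1-p$. Both arrays have total zero. By (3) and the hypothesis on $n$, we have $h^*=\mathbb E\,h(1_X)+O(1)$.

Apply Lemma 3.1 to the constant array $p$, with all of $P$ as the sub-box. Its marginals are $k/e_S\le v$. Using the perturbations $\zeta$ and $\beta$ and subtracting, we get
$$\theta_S=\mathbb E\,Q_S(\zeta)-Q_S(\beta)+O(1),\tag{7}$$
$$\theta_F=\mathbb E\,C_F(\zeta)-C_F(\beta)+\sum\nolimits'\Big(\frac k{e_S}-\gamma_S\Big)\theta_{T\cap U}+O(v).\tag{8}$$

All marginals of $\beta$ are $O(1)$, by Lemma 5.2 and $|Z|=m$. Therefore $Q_S(\beta)=O(e_S)=o(v)$ for $S\in\mathcal S$, and $C_F(\beta)=O(v)$. Also $\gamma_S-k/e_S$ is a value of $\beta_S$, so it is $O(1)$.

Since $\sigma(\zeta)=0$, symmetry gives, for distinct points $a,b,c$,
$$\mathbb E\,\zeta(a)\zeta(b)=-\frac{p(1-p)}{v-1},\qquad\mathbb E\,\zeta(a)^2\zeta(b)=-\frac{\mathbb E\,\zeta(a)^3}{v-1}=O(v^{-1}),$$
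$$\mathbb E\,\zeta(a)\zeta(b)\zeta(c)=-\frac{2\,\mathbb E\,\zeta(a)^2\zeta(b)}{v-2}=O(v^{-2}).$$
Substitution in (2) yields $\mathbb E\,Q_S(\zeta)=p(1-p)v+O(v/e_S)$ and $\mathbb E\,C_F(\zeta)=O(v)$. Now (7) and (8) give
$$\theta_S=\big(p(1-p)+o(1)\big)v,\qquad\theta_F=O(v).$$

The product $\prod w_i$ lies between two positive constant multiples of $v$. So $\tau$ satisfies the hypotheses of Proposition 4.2 for some $K=K(s,\varepsilon)$. That proposition supplies $z$, and $B=B'(z)\cup Z$ is the required set. ∎

## 7. The full automorphism group

**Lemma 7.1.** *Every $G$-invariant equivalence relation $E$ on $P$ is $\sim_J$ for some $J\subseteq I$. It is $W$-invariant only if $J$ is ancestral.*

*Proof.* Let $J$ be the set of coordinates in which related points always agree. For $i\notin J$, take $a\,E\,b$ with $a_i\ne b_i$. Transposing $b_i$ with a third symbol fixes $a$. So $b$ is related to a point differing from it only in coordinate $i$. By invariance, all pairs differing only in coordinate $i$ are related. Hence $E$ is $\sim_J$.

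Suppose that $j\in J$, $j\prec i$ and $i\notin J$. If $a$ and $b$ differ only in coordinate $i$, some element of $W$ fixes $b$ and changes $a_j$. Thus $\sim_J$ is not $W$-invariant. ∎

Let $\mathcal D=B^W$ be the design obtained in Section 2, with $B=B'\cup Z$ as in Section 6. For every image $Z'$ of $Z$ under $\prod\operatorname{Sym}(A_i)$, the set $B'\cup Z'$ is a block. Since $|A_i|=m+4$, any selection of components of $Z$ can be placed in $A$ so as to be non-adjacent to four given points of $A$.

Call an equivalence relation *balanced* if its classes have size at most $v/e_*$ and all blocks contain equally many related pairs. Automorphisms of $\mathcal D$, including all elements of $G$, map balanced relations to balanced relations. We may assume that $e_*>2(s+1)$.

**Lemma 7.2.** *Every balanced relation $E$ is $G$-invariant.*

*Proof.* First suppose that non-adjacent points $a,b$ are related. At most $(s+1)v/e_*$ points are adjacent or related to a given point. So we can choose $a'$ neither adjacent nor related to $b$, and then $b'$ neither adjacent nor related to $a$ or $a'$. Replacing $E$ by a $G$-image, we may assume that all four points lie in $A$.

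Place all of $Z$ except two isolated points away from these four. Put the two remaining points at $\{a,b\}$, $\{a',b\}$, $\{a,b'\}$ and $\{a',b'\}$ in turn. Sum the numbers of related pairs in the four resulting blocks with signs $+,-,-,+$. The result is $1$, contradicting balance. Hence related points are adjacent. In particular, points in different components of an image of $Z$ are never related.

Now let $\{a,b\}$ and $\{a',b'\}$ be adjacent pairs of the same shape. Again we may assume that they lie in $A$. For $c\in A$, let $f(c)$ be the number of points of $B'$ related to $c$. Move an isolated point of $Z$ between any two points of $A$, with the other components placed away from both. Balance shows that $f$ is constant on $A$.

The set $Z$ has a two-point component of the given shape. Move it from $\{a,b\}$ to $\{a',b'\}$ in the same manner. Balance now shows that $a\,E\,b$ if and only if $a'\,E\,b'$. ∎

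Suppose that the $e_S$ are distinct. Let $\pi\in\operatorname{Aut}\mathcal D$, and let $J$ be nonempty and ancestral. The relation $\sim_J$ is balanced, and hence so is its image under $\pi$. By the two lemmas, that image is $\sim_{J'}$ for some $J'$. Counting classes gives $e_{J'}=e_J$, so $J'=J$. Thus $\pi\in W$. This completes the proof of Theorem A. ∎

## 8. Solving the divisibility conditions

**Proof of Theorem B.** Put
$$v=\frac{u^2+2}3,\qquad k=\frac{v-u}2=\frac{(u-1)(u-2)}6.$$
Then
$$v-1=\tfrac{(u-1)(u+1)}3,\quad v-2=\tfrac{(u-2)(u+2)}3,\quad k-1=\tfrac{(u-4)(u+1)}6,\quad k-2=\tfrac{(u-5)(u+2)}6.$$
Let $\Omega$ be an orbit on $j$-sets of any transitive group of degree $v$. The number $r_\Omega=j|\Omega|/v$ of its members through a point is an integer. The factorisations above give
$$\overline N_\Omega=\frac{(u-2)(u-4)}{24}\,r_\Omega\quad(j=2),\qquad\overline N_\Omega=\frac{(u-4)(u-5)}{72}\,r_\Omega\quad(j=3).\tag{9}$$
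If $u\equiv4\pmod{72}$, then $v$, $k$ and all these averages are integers.

Take $e_*$ from Theorem A with $\varepsilon=\frac13$. Choose distinct primes $e_1,\dots,e_{s-1}\ge e_*$ congruent to $1$ modulo $8$. Then $-2$ is a square modulo each of them. By the Chinese remainder theorem, there are arbitrarily large $u\equiv4\pmod{72}$ for which $e_1\cdots e_{s-1}$ divides $v$. Put $e_s=v/(e_1\cdots e_{s-1})$.

For large $u$ we have $\frac13\le k/v\le\frac12$. We also have $e_s>e_1\cdots e_{s-1}$, so all the $e_S$ are distinct. Theorem A gives a block-transitive 3-design with full automorphism group $W$.

By Lemma 7.1, the invariant partitions of $W$ are exactly the relations $\sim_{I\setminus L}$ with $L$ a down-set of $I$. By Birkhoff's representation theorem, every finite distributive lattice is the lattice of down-sets of a finite poset. This gives the last assertion. ∎

**Corollary 8.1.** *(a) For every finite poset $I$ with $|I|\ge2$ and every sufficiently large $e$, the group $W$ with $e_1=\dots=e_s=e$ is block-transitive on some 2-design.*

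*(b) For infinitely many $e$, the group $S_e\times S_e$ is block-transitive on a 3-design on the $e\times e$ grid.*

*Proof.* (a) Put $n=(e^s-1)/(e-1)$. The condition in Theorem A is $n\mid\binom k2$. Take $k=2n\lfloor e/4\rfloor$, so that $k/v\to\frac12$.

(b) Write $u+e\sqrt3=(1+\sqrt3)(2+\sqrt3)^n$. Then $u$ and $e$ are odd, and $e^2=(u^2+2)/3$. The unit $2+\sqrt3$ has finite order modulo $144$, so $e\equiv1\pmod{144}$ for infinitely many $n$. For these, take $v=e^2$ and $k=(v-u)/2$.

Every orbit on ordered pairs or triples of distinct points has length divisible by $v(e-1)$. So $r_\Omega$ is divisible by $(e-1)/2$, and hence by $72$. Apply (9) and Theorem A. ∎

**Remark.** For $t=2$ and special parameters there is a short explicit construction, extending an observation in [3]. Let $q=q_0^{2^{s-1}}$ with $q_0$ a prime power. The identity $x^4+x^2+1=(x^2+x+1)(x^2-x+1)$ splits $q^2+q+1$ into $s$ pairwise coprime factors $e_i>1$. A Singer cycle of $\mathrm{PG}(2,q)$ then lies in $G$, so the $W$-orbit of a line is a 2-design, whatever the poset.

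## 9. Flag-transitive designs: proof of Theorem C

**Necessity.** Suppose that a subgroup of $W$ is flag-transitive on a 2-design, and put $\vartheta=(k-1)/(v-1)\in(0,1)$. For a down-set $L$, the invariant partition $\sim_{I\setminus L}$ has classes of size $e_L$. As in [4, 8], flag-transitivity implies that all nonempty intersections of a block with a class have the same size $y_L$. Counting over the blocks through one point gives
$$y_L=1+\vartheta(e_L-1).$$

Let $L$ and $L\cup\{i\}$ be down-sets with $i\notin L$. The partitions are nested, so $y_L$ divides $y_{L\cup\{i\}}$. It therefore divides the positive integer
$$e_iy_L-y_{L\cup\{i\}}=(1-\vartheta)(e_i-1).$$
Hence
$$y_L<e_i.\tag{10}$$
If $L\ne\varnothing$, then $y_L\ge2$, so $\vartheta e_L>1$. In that case
$$y_{L\cup\{i\}}=1-\vartheta+\vartheta e_Le_i>e_i.\tag{11}$$

Now let $i,j$ be incomparable, and let $L$ consist of the elements that are neither $\succcurlyeq i$ nor $\succcurlyeq j$. Then $L$, $L\cup\{i\}$, $L\cup\{j\}$ and $L\cup\{i,j\}$ are down-sets. If $L\ne\varnothing$, then (10) and (11) give
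$$e_i<y_{L\cup\{i\}}<e_j<y_{L\cup\{j\}}<e_i,$$
which is impossible. So $L=\varnothing$, and $\{i,j\}$ is the set of minimal elements of $I$. There is therefore at most one incomparable pair, and $I$ is a chain or a fork.

**Sufficiency.** Chains are covered by [4, Theorem 1.1].

For the two-element fork, let $e\ge4$ be even and identify the $e\times e$ grid with the edge set of $K_{e,e}$. Take as blocks the cycles of length $e+2$; compare [2, Example 4.4]. The group $S_e\times S_e$ is flag-transitive. A block through a point $a$ contains one of the $e-1$ other points in its row, one of the $e-1$ other points in its column, and $e-1$ of the remaining $(e-1)^2$ points. So every $b\ne a$ lies in a proportion $1/(e-1)$ of the blocks through $a$, and we have a 2-design.

It remains to adjoin a greatest element to the poset. Suppose that $W$ is flag-transitive on a 2-design with parameters $v,k,\vartheta$. Set
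$$e'=1+k(v-1),\qquad l=1+v(k-1)<e'.$$
Take $e'$ disjoint copies of the design. Form a new block by choosing $l$ copies and one block in each. The group $W\wr S_{e'}$ is flag-transitive, and is the generalised wreath product for the enlarged poset.

Among the blocks through a point $a$, the proportion containing another given point in the same copy is $\vartheta$. For a point in a different copy it is
$$\frac{l-1}{e'-1}\cdot\frac kv=\vartheta.$$
So this is again a 2-design. Iterating gives infinitely many examples for every fork. ∎

**Scope.** Theorem A does not cover the range $k/v\to0$, and we have not estimated $e_*$. Theorem C concerns poset block structures, rather than arbitrary families of partitions that are merely order-isomorphic to $I$.

## References

1. S. H. Alavi, C. Amarra, A. Daneshkhah, A. Devillers and C. E. Praeger, *Higher-dimensional grid-imprimitive block-transitive designs*, arXiv:2404.11241.
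2. S. H. Alavi, A. Daneshkhah, A. Devillers and C. E. Praeger, *Block-transitive two-designs based on grids*, arXiv:2201.01143.
3. C. Amarra, A. Devillers and C. E. Praeger, *Block-transitive 2-designs with a chain of imprimitive point-partitions*, arXiv:2303.11655.
4. C. Amarra, A. Devillers and C. E. Praeger, *Chain-imprimitive, flag-transitive 2-designs*, arXiv:2401.13885.
5. C. Amarra, A. Devillers and C. E. Praeger, *Block-transitive designs with a poset of imprimitive partitions*, arXiv:2512.16246.
6. R. A. Bailey, C. E. Praeger, C. A. Rowley and T. P. Speed, *Generalized wreath products of permutation groups*, Proc. London Math. Soc. (3) 47 (1983), 69–82.
7. J. Beck and T. Fiala, *"Integer-making" theorems*, Discrete Appl. Math. 3 (1981), 1–8.
8. P. J. Cameron and C. E. Praeger, *Block-transitive t-designs I: point-imprimitive designs*, Discrete Math. 118 (1993), 33–43.
9. S. Janson and J. Spencer, *Probabilistic construction of proportional graphs*, Random Structures Algorithms 3 (1992), 127–137.
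10. L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
11. A. Mann and N. D. Tuan, *Block-transitive point-imprimitive t-designs*, Geom. Dedicata 88 (2001), 81–90.
12. M. B. Nathanson, *Additive Number Theory: The Classical Bases*, Springer, 1996.
13. A. Sah, M. Sawhney and D. G. Zhu, *Local limit theorem for joint subgraph counts*, arXiv:2412.09535.
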